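\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\ep}{\mathbf e_p}
\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\Tr}{Tr}

\title[Multilinear sums via a sixth moment]
{Weighted multilinear exponential sums via a sixth moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a stronger form of the bound of Kerr
and Macourt for weighted multilinear exponential sums in prime fields. We
difference in all but two of the variables and bound the sixth moment of the
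remaining bilinear sums by a number of collinear triples. These triples are
counted by the polynomial method recently introduced by Lewko and by Miao and
Xie, and we include that argument in full.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $\cX_1,\dots,\cX_n$ be nonempty subsets of $\F_p$ and
put $\ep(u)=\exp(2\pi iu/p)$. We consider the sums
\begin{equation}\label{eq:S}
S=\sum_{x_1\in\cX_1}\dots\sum_{x_n\in\cX_n}
\omega_1(\mathbf x)\cdots\omega_n(\mathbf x)\,\ep(x_1\cdots x_n),
\end{equation}
where $\mathbf x=(x_1,\dots,x_n)$ and the complex weights are
\emph{admissible}: each $\omega_i$ has modulus at most $1$ and does not depend
on $x_i$. The problem is to improve on the trivial bound $X_1\cdots X_n$, where
$X_i=|\cX_i|$.

For $n=2$ there is Vinogradov's inequality $|S|\le(pX_1X_2)^{1/2}$. For constant
weights and any $n$, Bourgain~\cite{Bour} obtained a power saving in the optimal
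range of cardinalities. Petridis and Shparlinski~\cite{PS} treated admissible
weights for $n=3,4$ by means of Rudnev's point-plane theorem~\cite{Rud}; see
\cite{Mac,MPSS,Shk} for refinements. Kerr and Macourt~\cite[Theorem~1.1]{KM}
gave a bound for every $n\ge4$, which we restate as Theorem~\ref{thm:KM}. They
difference in $n-1$ variables and are led to the multiplicative energy of a
product of $n-2$ differences. Their estimate for this energy uses Shkredov's
recursion in the number of factors~\cite{Shk}, which rests on Rudnev's theorem.
It also uses three different starting bounds, taken from \cite{Mac,Shk},
according to the sizes of the sets.

The proof below uses none of these results. We stop differencing one step
earlier, so that a bilinear sum with phase $\lambda x_1x_n$ remains. The trace
of a cubic polynomial in the associated Gram matrix bounds the sixth moment of
this sum over $\lambda$ by the number of collinear triples in
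$\cX_n\times\cX_1$. Collinear triples in $\cX_3\times\cX_2$ control the
distribution of $\lambda$. Thus a single count, used twice, deals with every $n$
and all three ranges of cardinalities. The idea of bounding a largest singular
value by a cubic trace with the diagonal removed appears in the work of Guth and
Maynard on Dirichlet polynomials~\cite[Lemma~4.2]{GM}.

The count we need is a case of the Szemer\'edi--Trotter theorem over $\F_p$,
proved recently by Lewko~\cite{Lew} and independently by Miao and Xie~\cite{MX};
see also~\cite{Two}. We prove this case in Section~\ref{sec:T}, using only
linear algebra, unique factorization and a resultant. We claim no novelty for
that section.

The sixth moment is needed even when the Szemer\'edi--Trotter theorem is
available. For sets of equal size $X<p^{48/97}$, inserting the sharp bound for
products of two differences into \cite[Lemma~2.5]{KM} gives a term
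$pX^{-3+o(1)}$ in the bound for $(|S|/X^n)^{2^n}$, whereas
Theorem~\ref{thm:KM} has $pX^{-\gamma}$ with $\gamma>3$. In
\cite[Section~2.3]{KM} the extra saving comes from replacing
\[
\sum_{x_1\ne y_1}\Bigl|\sum_{x_n}\ep\bigl(\lambda x_n(x_1-y_1)\bigr)\Bigr|
\]
by the modulus of the whole triple sum. The triangle inequality runs in the
opposite direction, and we have not been able to justify this step. Our proof
does not use it. (All references to \cite{KM} are to the arXiv version.)

Throughout, the cardinality of a set $\cA$ is denoted by $A$, and likewise for
other letters. The symbol $\E$ denotes an average in which each variable runs
independently and uniformly over its set. We put $z_+=\max(z,0)$. The constants
implied by $\ll$ and $O$ are absolute unless a subscript says otherwise.

\subsection{Main Results}

In both theorems $S$ is the sum~\eqref{eq:S} with admissible weights.

\begin{theorem}\label{thm:main}
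Let $n\ge4$, $X_1\ge\dots\ge X_n$ and $X_n\le p^{2/3}$. Then
\[
\frac{|S|}{X_1\cdots X_n}\ll
\sum_{j=2}^{n-1}X_j^{-1/2^{j-1}}+X_n^{-1/2^n}
+\left(\frac{p\log^2(2X_3)}{X_1X_2X_3X_n}\right)^{1/(3\cdot2^{n-1})}.
\]
\end{theorem}

A comparison of exponents then gives the theorem of Kerr and Macourt.

\begin{theorem}\label{thm:KM}
Let $n\ge4$ and let $\cX_1,\dots,\cX_n\subseteq\F_p^*$ satisfy
$X_1\ge\dots\ge X_n$ and $X_1X_n^{1/2}\le p$. Then
\[
\frac{|S|}{X_1\cdots X_n}\ll_n
\sum_{j=1}^{n}X_j^{-1/2^{j}}
+p^{1/2^n}X_1^{-1/2^n}X_n^{-1/2^{n+1}}\prod_{i=2}^{n-1}B_n(\cX_i),
\]
where, with $\kappa=2^{2n-3}(n-2)$, $c_1=1/434$ and $c_2=1/192$,
\[
B_n(\cX)=
\begin{cases}
p^{1/\kappa}X^{-(2^{n-2}+1)/\kappa+o(1)}
 &\text{if } p^{217/433}\le X\le p^{1/2+1/(2^{n-1}+2)},\\
X^{-(2^{n-2}-1+2c_1)/\kappa+o(1)}&\text{if } p^{48/97}\le X<p^{217/433},\\
X^{-(2^{n-2}-1+2c_2)/\kappa+o(1)}&\text{if } X<p^{48/97}.
\end{cases}
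\]
\end{theorem}

Our proof shows that all the factors $X_i^{o(1)}$ may be replaced by the single
factor $(\log 2X_3)^{1/2^{n-1}}$.

To compare the two statements, take sets of equal size $X$.
Theorem~\ref{thm:main} saves a power of $p$ as soon as
$X\ge p^{1/4+\varepsilon}$, while Theorem~\ref{thm:KM} is trivial for
$X\le p^{2/7}$, whatever the value of $n$. For $n=4$ the exponent $1/4$ cannot
be lowered, as one sees from constant weights and
$\cX_i=\{1,\dots,\lfloor p^{1/4}/2\rfloor\}$.

\section{Multilinear Exponential Sums}

\subsection{Reduction to collinear triples}

For nonempty sets $\cA,\cB\subseteq\F_p$ and $\lambda\in\F_p^*$ we define
\[
M(\lambda;\cA,\cB)=\max_{|\alpha|,|\beta|\le1}
\Bigl|\E_{a\in\cA,\,b\in\cB}\alpha(a)\beta(b)\ep(\lambda ab)\Bigr|,
\]
and we adopt the convention $M(0;\cA,\cB)=0$. We write $h_j=x_j-y_j$, where
$x_j$ and $y_j$ run over $\cX_j$. The first lemma is the usual differencing
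argument, as in \cite[Lemma~2.10]{PS} and \cite[Lemma~2.1]{KM}, with the last
step omitted.

\begin{lemma}\label{lem:diff}
For $n\ge2$ and sets of any sizes,
\[
\frac{|S|}{X_1\cdots X_n}\le\sum_{j=2}^{n-1}X_j^{-1/2^{j-1}}
+\bigl(\E M(h_2\cdots h_{n-1};\cX_1,\cX_n)\bigr)^{1/2^{n-2}}.
\]
\end{lemma}

\begin{proof}
For $2\le j\le n$ put $M_j(0)=0$, and for $\lambda\neq0$ let $M_j(\lambda)$ be
the maximum of
\begin{equation}\label{eq:Mj}
\Bigl|\E_{x_1,x_j,\dots,x_n}\omega_1\omega_j\cdots\omega_n\,
\ep(\lambda x_1x_j\cdots x_n)\Bigr|
\end{equation}
over admissible weights in the variables $x_1,x_j,\dots,x_n$. Let $j<n$. Since
$\omega_j$ does not depend on $x_j$, the Cauchy--Schwarz inequality bounds the
square of~\eqref{eq:Mj} by
\[
\E_{x_1,x_{j+1},\dots,x_n}\Bigl|\E_{x_j}\omega_1\omega_{j+1}\cdots\omega_n\,
\ep(\lambda x_1x_j\cdots x_n)\Bigr|^2.
\]
Expand the square as an average over $x_j,y_j$. The pairs $x_j=y_j$ contribute
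at most $1/X_j$. For any other fixed pair, the products
$\omega_i(\dots,x_j,\dots)\overline{\omega_i(\dots,y_j,\dots)}$ are admissible
weights in the remaining variables. Hence
\[
M_j(\lambda)^2\le X_j^{-1}+\E M_{j+1}(\lambda h_j),
\]
and this is trivially true for $\lambda=0$ as well. The averages
$\sigma_j=\E M_j(h_2\cdots h_{j-1})$ therefore satisfy
$\sigma_j^2\le X_j^{-1}+\sigma_{j+1}$, so that
\[
\sigma_j^{1/2^{j-2}}\le X_j^{-1/2^{j-1}}+\sigma_{j+1}^{1/2^{j-1}}.
\]
We add these inequalities for $2\le j<n$. The lemma follows because
$\sigma_2=M_2(1)\ge|S|/(X_1\cdots X_n)$ and
$M_n(\lambda)=M(\lambda;\cX_1,\cX_n)$.
\end{proof}

Let $T(\cA,\cB)$ be the number of solutions to
\begin{equation}\label{eq:T}
(a_1-a_0)(b_2-b_0)=(a_2-a_0)(b_1-b_0),\qquad b_1\ne b_0,\quad b_2\ne b_0,
\end{equation}
with $a_i\in\cA$ and $b_i\in\cB$, and put $\tau(\cA,\cB)=T(\cA,\cB)/(AB)^3$.
The next lemma is the main point of the paper.

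\begin{lemma}\label{lem:sixth}
For nonempty $\cA,\cB\subseteq\F_p$ we have
\[
\sum_{\lambda\in\F_p}\bigl(M(\lambda;\cA,\cB)-B^{-1/2}\bigr)_+^6
\le p\,\tau(\cA,\cB).
\]
\end{lemma}

\begin{proof}
Fix $\lambda$ and write $M=M(\lambda;\cA,\cB)$. Consider the Hermitian matrices
indexed by $\cB$ and given by
\[
G_{b,b'}=\frac1{AB}\sum_{a\in\cA}\ep\bigl(\lambda a(b-b')\bigr),
\qquad H=G-B^{-1}I.
\]
The diagonal entries of $H$ are zero. For every $\beta\colon\cB\to\mathbb C$,
\[
\E_{a}\Bigl|\E_b\beta(b)\ep(\lambda ab)\Bigr|^2
=\frac1B\sum_{b,b'}G_{b,b'}\beta(b)\overline{\beta(b')}.
\]
So the eigenvalues $\mu_1\ge\dots\ge\mu_B$ of $G$ are nonnegative, and
$M^2\le\mu_1$ by the Cauchy--Schwarz inequality. Since
$(M-B^{-1/2})_+^2\le(M^2-B^{-1})_+$, we get
\[
(M-B^{-1/2})_+^6\le(\mu_1-B^{-1})_+^3
\le\sum_{i}\mu_i(\mu_i-B^{-1})^2=\Tr(HGH).
\]
Written out, the trace $\sum H_{b_0,b_1}G_{b_1,b_2}H_{b_2,b_0}$ equals
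\[
\frac1{(AB)^3}\sum_{\substack{b_0,b_1,b_2\in\cB\\ b_1,b_2\ne b_0}}\
\sum_{a_0,a_1,a_2\in\cA}
\ep\Bigl(\lambda\bigl(a_2(b_0-b_1)+a_0(b_1-b_2)+a_1(b_2-b_0)\bigr)\Bigr).
\]
The coefficient of $\lambda$ is the difference of the two sides of the equation
in~\eqref{eq:T}. Summing over $\lambda\in\F_p$ therefore gives
$p\,\tau(\cA,\cB)$.
\end{proof}

It is well known that collinear triples also control products of two
differences; see for example \cite{PS,MPSS}. We use this in the following form.

\begin{lemma}\label{lem:prod}
Let $\rho\colon\F_p\to[0,\infty)$ satisfy $\rho(0)=0$, and let $c\in\F_p$. Then
\[
\Bigl(\E_{a,a_0\in\cA}\ \E_{b,b_0\in\cB}
\rho\bigl(c(a-a_0)(b-b_0)\bigr)\Bigr)^6
\le\tau(\cA,\cB)\sum_{\lambda\in\F_p}\rho(\lambda)^6.
\]
\end{lemma}

\begin{proof}
We may assume $c\ne0$. For fixed $a_0,b_0$ let $\nu(\lambda)$ be the proportion
of pairs $(a,b)$ with $c(a-a_0)(b-b_0)=\lambda$. By convexity and the
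Cauchy--Schwarz inequality, the left-hand side is at most
\[
\E_{a_0,b_0}\Bigl(\sum_{\lambda\ne0}\nu(\lambda)\rho(\lambda)^3\Bigr)^2
\le\Bigl(\E_{a_0,b_0}\sum_{\lambda\ne0}\nu(\lambda)^2\Bigr)
\sum_{\lambda}\rho(\lambda)^6.
\]
The first factor on the right is $(AB)^{-3}$ times the number of solutions
to~\eqref{eq:T} with both sides nonzero, so it is at most $\tau(\cA,\cB)$.
\end{proof}

\subsection{Estimates for $T(\cA,\cB)$}\label{sec:T}

We use coordinates $(u,v)$ in $\F_p^2$, and by a line we always mean a
nonvertical line. Up to the values of the constants, the following bound is due
to Lewko~\cite{Lew} and to Miao and Xie~\cite{MX}. The auxiliary polynomial with
a slope variable, and the condition~\eqref{eq:contact} with its degree count,
come from~\cite{Lew}. There the polynomial is made to vanish on the lines and
\eqref{eq:contact} is deduced. We argue in the opposite order, which lets a
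resultant replace Lewko's multiplicity lemma. This arrangement may well overlap
with the proofs in \cite{MX,Two}.

\begin{lemma}\label{lem:rich}
Let $\cP\subseteq\F_p^2$ consist of $m$ points, and let $r\ge2$ be an integer
with $5m/p\le r\le m^{1/2}$. The number of lines containing at least $r$ points
of $\cP$ is $O(m^2/r^3)$.
\end{lemma}

\begin{proof}
Call these lines rich. Put $s=\lceil4m/r^2\rceil$, so that $s\le5m/r^2$ and
$rs\le p$. We look for a nonzero $F\in\F_p[u,v,t]$, of total degree less than
$rs$ in $(u,v)$ and of degree at most $s$ in $t$, such that
\begin{equation}\label{eq:contact}
z^s\mid F(a+z,b+tz,t)\quad\text{in }\F_p[z,t]\qquad\text{for all }(a,b)\in\cP.
\end{equation}
For $j<s$ the coefficient of $z^j$ is a polynomial in $t$ of degree at most
$s+j<2s$. So \eqref{eq:contact} amounts to at most $2ms^2$ homogeneous linear
equations. The number of unknowns is
$\binom{rs+1}2(s+1)>r^2s^3/2\ge2ms^2$, and hence $F$ exists.

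If $v=t_0u+c$ is rich, then $F(u,t_0u+c,t_0)$ has degree less than $rs$ and has
$r$ roots of multiplicity at least $s$. It is therefore the zero polynomial, and
some irreducible factor $f$ of $F$ satisfies
\begin{equation}\label{eq:belong}
f(u,t_0u+c,t_0)=0\quad\text{in }\F_p[u].
\end{equation}
We fix $f$, of degree $d$ in $(u,v)$ and degree $k$ in $t$, and count the rich
lines satisfying~\eqref{eq:belong}. Differentiation shows that on each of them
\eqref{eq:belong} also holds for
\[
g=\frac{\partial f}{\partial u}+t\,\frac{\partial f}{\partial v}.
\]

Suppose first that $g\ne0$. Then $f\nmid g$, because $g$ has degree less than
$d$ in $(u,v)$. Let $R\in\F_p[u,v]$ be the resultant of $f$ and $g$ with respect
to $t$, or let $R=f$ if $k=0$. As $f$ and $g$ are coprime, $R$ is a nonzero
element of the ideal $(f,g)$. Since $\deg_tg\le k+1$, the degree of $R$ is at
most $(2k+1)d\le3sd$. For each of our lines $R(u,t_0u+c)=0$, that is, $v-t_0u-c$
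divides $R$. So there are at most $3sd$ such lines.

Suppose now that $g=0$, and let $(a,b)\in\cP$. The polynomial $f(a+z,b+tz,t)$
has zero derivative in $z$ and degree at most $d<p$ in $z$, so it equals
$f(a,b,t)$. If it is zero, then $v-b-t(u-a)$ divides $f$ and hence is a scalar
multiple of $f$. This can happen for at most one point $(a,b)$. At most $k$ of
our lines pass through any other point of $\cP$, since their slopes are roots of
$f(a,b,t)$. Every rich line contains at least $r-1$ of these other points, so
there are at most $mk/(r-1)$ such lines.

Over all irreducible factors of $F$ we have $\sum d<rs$ and $\sum k\le s$. The
number of rich lines is thus at most $3rs^2+ms/(r-1)\le85m^2/r^3$.
\end{proof}

\begin{lemma}\label{lem:T}
If $\cA,\cB\subseteq\F_p$ and $A\ge B\ge1$, then
\[
\tau(\cA,\cB)\ll\frac1p+\frac{\log 2B}{AB}.
\]
\end{lemma}

\begin{proof}
Let $\cP=\cB\times\cA$ and $m=AB$. Write $i(\ell)$ for the number of points of
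$\cP$ on a line $\ell$, so that $i(\ell)\le B\le m^{1/2}$. The
conditions~\eqref{eq:T} say that $(b_1,a_1)$ and $(b_2,a_2)$ differ from
$(b_0,a_0)$ and lie on a common line through it. Hence
\[
T(\cA,\cB)=\sum_\ell i(\ell)\bigl(i(\ell)-1\bigr)^2.
\]
Put $r_0=2+\lfloor5m/p\rfloor$. Two points lie on at most one line, so
$\sum_\ell i(\ell)(i(\ell)-1)\le m^2$, and the lines with $i(\ell)<r_0$
contribute at most $r_0m^2$. The other lines fall into $O(\log2B)$ ranges
$r\le i(\ell)<2r$ with $r=2^jr_0\le B$. By Lemma~\ref{lem:rich} each range
contributes $O(m^2)$. Thus $T(\cA,\cB)\ll m^3/p+m^2\log2B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\rho(\lambda)=(M(\lambda;\cX_1,\cX_n)-X_n^{-1/2})_+$. For each fixed value
of $c=h_4\cdots h_{n-1}$ (with $c=1$ if $n=4$) we apply Lemma~\ref{lem:prod} to
the sets $\cX_2,\cX_3$, and we bound $\sum\rho(\lambda)^6$ by
Lemma~\ref{lem:sixth}. This gives
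\[
\E M(h_2\cdots h_{n-1};\cX_1,\cX_n)\le X_n^{-1/2}+\Delta^{1/6},
\qquad \Delta=p\,\tau(\cX_1,\cX_n)\,\tau(\cX_2,\cX_3).
\]
By Lemma~\ref{lem:diff},
\begin{equation}\label{eq:master}
\frac{|S|}{X_1\cdots X_n}\le\sum_{j=2}^{n}X_j^{-1/2^{j-1}}
+\Delta^{1/(3\cdot2^{n-1})},
\end{equation}
and by Lemma~\ref{lem:T},
\[
\Delta\ll\frac1p+\frac{\log2X_n}{X_1X_n}+\frac{\log2X_3}{X_2X_3}
+\frac{p\log^2(2X_3)}{X_1X_2X_3X_n}.
\]
Since $X_1\ge\dots\ge X_n$ and $X_n\le p^{2/3}$, the first three terms are
$O(X_n^{-3/2})$. They contribute $O(X_n^{-1/2^n})$ to~\eqref{eq:master}, and the
theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:KM}}

We have $X_n^{3/2}\le X_1X_n^{1/2}\le p$, so Theorem~\ref{thm:main} applies. Its
terms other than the last add up to at most $\sum_jX_j^{-1/2^j}$. The $2^n$th
power of the last term is
\[
K^{2/3}X_n^{-1/3}\le\max(K,X_n^{-1}),\qquad\text{where}\quad
K=\frac{p\log^2(2X_3)}{X_1X_n^{1/2}X_2X_3}.
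\]
It remains to bound $K$. Let $B_n^\circ(\cX)$ denote $B_n(\cX)$ with the $o(1)$
deleted. Since $X\le p$ and $2c_1,2c_2<1$, in all three ranges we have
$B_n^\circ(\cX)\ge X^{-2^{n-2}/\kappa}$. The geometric mean of
$X_2,\dots,X_{n-1}$ is at most that of $X_2,X_3$, and so
\[
\prod_{i=2}^{n-1}B_n^\circ(\cX_i)^{2^n}\ge(X_2\cdots X_{n-1})^{-2/(n-2)}
\ge\frac1{X_2X_3}.
\]
Therefore
\[
K^{1/2^n}\le(\log2X_3)^{1/2^{n-1}}\,p^{1/2^n}X_1^{-1/2^n}X_n^{-1/2^{n+1}}
\prod_{i=2}^{n-1}B_n^\circ(\cX_i).
\]
The logarithm is absorbed by the factor $X_3^{o(1)}$ in $B_n(\cX_3)$. \qed

\begin{remark}
Large sets need no incidence bound. Let $X_1\ge\dots\ge X_n$, and apply
Lemma~\ref{lem:diff} with the sets in the order
$\cX_1,\cX_3,\dots,\cX_n,\cX_2$. Vinogradov's inequality then gives
\[
\frac{|S|}{X_1\cdots X_n}\le\sum_{j=3}^nX_j^{-1/2^{j-2}}
+\Bigl(\frac p{X_1X_2}\Bigr)^{1/2^{n-1}}.
\]
If $X_n>p^{2/3}$, the last term is at most $X_n^{-1/2^n}$, so the hypothesis
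$X_n\le p^{2/3}$ can be dropped from Theorem~\ref{thm:main}. As
$X_1X_2\ge(X_1\cdots X_n)^{2/n}$, the same inequality also implies
\cite[Theorem~1.2]{KM}, where all the sets have more than $p^{1/2}$ elements.
\end{remark}

\end{document}
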